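\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{parskip}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Was}{\mathbb{W}_2}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{fact}{Fact}
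\newtheorem{assumption}{Assumption}

\title[The score expansion of entropic Brenier maps]{The Score Expansion of Entropic Brenier Maps: Finite Fisher Information and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the Brenier map between two Euclidean densities $\mu$ and $\nu$, and let $\cB_\eps$ be the entropic Brenier map. Mulcahy and Pal proved that $\cB_\eps=T+\frac\eps2\nabla\log\mu+o(\eps)$ in $L^2(\mu)$ for strongly log-concave marginals whose Brenier potential has bounded derivatives of orders two to four. We remove the log-concavity and the smoothness. The expansion holds in $L^1(\mu)$ whenever the Fisher information is finite at $\mu$ and integrable along the McCann interpolation. It holds in $L^2(\mu)$ if, in addition, $T$ is Lipschitz. For bi-Lipschitz $T$, finite Fisher information of the two marginals is enough, and log-densities of smoothness $s>1$ give a remainder of order $\eps^{(1+s)/2}$, which saturates at $\eps^2$. For rougher marginals the bias itself has this order. Examples show that the exponents are optimal, and that $L^1$ cannot be replaced by any $L^p$, $p>1$, in the general statement. For smooth positive densities on smooth uniformly convex bodies the $L^2$ bias has exact order $\eps^{3/4}$, as conjectured by Gonz\'alez-Sanz and Nutz.
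\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $\mu$ and $\nu$ are absolutely continuous probability measures on $\R^d$ with finite second moments, identified with their densities. Let $\Pi(\mu,\nu)$ be the set of their couplings. By \cite{Bre91}, the infimum in
\[
\Was^2(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int|x-y|^2\,d\pi
\]
is attained on the graph of $T=\nabla\varphi$, where $\varphi$ is convex and lower semicontinuous. This is the \textbf{Brenier map}. With $H$ denoting relative entropy, the \textbf{Schr\"odinger bridge} at temperature $\eps>0$ and the \textbf{entropic Brenier map} are
\[
\pi^\eps:=\argmin_{\pi\in\Pi(\mu,\nu)}\Big(\int\tfrac12|x-y|^2\,d\pi+\eps H(\pi|\mu\otimes\nu)\Big),\qquad \cB_\eps(x):=\E_{\pi^\eps}[Y|X=x].
\]
The map $\cB_\eps$ is a computable substitute for $T$ \cite{PNW}, so one wants to know its bias. The subject of this paper is the remainder
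\[
\cE_\eps:=\cB_\eps-T-\frac\eps2\nabla\log\mu .
\]
Mulcahy and Pal \cite[Main Theorem 1]{MP26} proved that $\cE_\eps=o(\eps)$ in $L^2(\mu)$ for $\mu=e^{-f}$ and $\nu=e^{-h}$ under two hypotheses:
\begin{itemize}
\item[(A1)] $f,h\in C^3(\R^d)$ and $\Lambda_1\Id\le\nabla^2f,\nabla^2h\le\Lambda_2\Id$, with $\Lambda_1>0$;
\item[(A2)] $\varphi\in C^4(\R^d)$, with bounded third and fourth derivatives.
\end{itemize}
The conclusion, however, makes sense as soon as $\mu$ has finite \textbf{Fisher information}. Here $I(\rho):=4\|\nabla\sqrt\rho\|_2^2$ if $\sqrt\rho\in H^1(\R^d)$, and $I(\rho):=\infty$ otherwise. We replace (A1) and (A2) by a hypothesis of this kind.

\begin{assumption}\label{ass}
Let $\rho_t=((1-t)\Id+tT)_\#\mu$ be the McCann interpolation. Assume that
\[
I(\mu)<\infty\qquad\text{and}\qquad\cI:=\int_0^1I(\rho_t)\,dt<\infty .
\]
\end{assumption}

The number $\cI/8$ is the coefficient of $\eps^2$ in the expansion of the entropic cost \cite{CT21,CRLVP}. Assumption \ref{ass} allows densities that vanish, have heavy tails or have many modes.

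We call $T$ \textbf{Lipschitz}, with constant $L$, if $\varphi$ can be chosen in $C^{1,1}(\R^d)$ with $\nabla^2\varphi\le L\,\Id$. We call it \textbf{bi-Lipschitz} if also $\nabla^2\varphi\ge L^{-1}\Id$.

\begin{maintheorem}[Theorem \ref{thm:main}]\label{main1}
Under Assumption \ref{ass},
\begin{equation}\label{eq:limit}
\lim_{\eps\downarrow0}\frac1\eps\,(\cB_\eps-T)=\frac12\nabla\log\mu
\end{equation}
in $L^1(\mu)$. If $T$ is Lipschitz, then \eqref{eq:limit} holds in $L^2(\mu)$.
\end{maintheorem}

In two large classes, Assumption \ref{ass} can be read off the marginals.

\begin{cor*}[Theorems \ref{thm:main} and \ref{thm:fisher}]
Let $I(\mu)$ and $I(\nu)$ be finite. If $T$ is bi-Lipschitz, then \eqref{eq:limit} holds in $L^2(\mu)$. If $\mu$ and $\nu$ are log-concave, then \eqref{eq:limit} holds in $L^1(\mu)$, and in $L^2(\mu)$ when $T$ is Lipschitz.
\end{cor*}

Thus, for bi-Lipschitz $T$, the $L^2$ expansions from $\mu$ to $\nu$ and from $\nu$ to $\mu$ both hold exactly when both scores are square integrable. By Caffarelli's contraction theorem \cite{Caf00}, (A1) alone puts us in this case.

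Our second result gives the size of the error in terms of the smoothness of the marginals. For $0<s\le1$, let $N^s$ be the set of $g\in L^2(\R^d)$ with $\|g(\cdot+e)-g\|_2\le C|e|^s$ for all $e\in\R^d$, so that $N^1=H^1$. For $s>0$, let $\cC^s$ be the set of functions whose H\"older--Zygmund norm of order $s$ on the ball $B(x,1)$ grows at most polynomially in $|x|$. For example, a function with a polynomially bounded Hessian lies in $\cC^2$.

\begin{maintheorem}[Theorems \ref{thm:rough} and \ref{thm:smooth}]\label{main2}
Let $T$ be bi-Lipschitz.
\begin{itemize}
\item[(a)] If $0<s<1$ and $\sqrt\mu,\sqrt\nu\in N^s$, then $\|\cB_\eps-T\|_{L^2(\mu)}=O(\eps^{(1+s)/2})$.
\item[(b)] If $s>1$, $s\ne3$, $\log\mu,\log\nu\in\cC^s$ and $\mu$ has moments of all orders, then
\[
\|\cE_\eps\|_{L^2(\mu)}=O\big(\eps^{\min\{(1+s)/2,\,2\}}\big).
\]
\end{itemize}
\end{maintheorem}

In particular, (A1) alone gives the remainder $O(\eps^{3/2})$. Part (a) with $s=1/2$ covers densities that jump at the boundary of their support. For these, Gonz\'alez-Sanz and Nutz \cite[Section 1.2]{GN26} conjectured that $\|\cB_\eps-T\|_{L^p(\mu)}\asymp\eps^{(1+1/p)/2}$. Corollary \ref{cor:boundary} proves this for $p=2$, and proves the lower bound for every $p$.

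One might hope that $I(\mu),I(\nu)<\infty$ always gives \eqref{eq:limit} in $L^2(\mu)$. This is false, and the results above are sharp in the following senses.

\begin{maintheorem}[Theorem \ref{thm:sharp}]\label{main3}
Already for $d=1$ and $\mu=N(0,1)$:
\begin{itemize}
\item[(a)] Under Assumption \ref{ass} and $I(\nu)<\infty$, \eqref{eq:limit} can fail in $L^p(\mu)$ for every $p>1$.
\item[(b)] If $\cI<\infty$ is replaced by $I(\nu)<\infty$, then \eqref{eq:limit} can fail in $L^1(\mu)$.
\item[(c)] No exponent in Main Theorem \ref{main2} can be increased. The exponent $3/2$ is optimal even under (A1) and (A2) together.
\end{itemize}
\end{maintheorem}

We do not know whether \eqref{eq:limit} holds in $L^2(\mu)$ for every log-concave pair with finite Fisher information. We also leave open the endpoint $s=3$, and the upper bounds for $p\ne2$ in the conjecture of \cite{GN26}.

\subsection{Related Works}
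The closest predecessor is \cite{MP26}. From it we take the noisy McCann interpolation, the idea of comparing it with $\pi^\eps$ in relative entropy, and the change of variables that carries it to the second marginal. The case $\mu=\nu$ was treated earlier in \cite{AHMP}, under regularity hypotheses on the density.

\textbf{Small Temperature Schr\"odinger Bridge.} The first order expansion of the entropic cost in \cite{Pal24} uses a Gaussian approximation closely related to the kernel \eqref{eq:kernel} below. The second order term is due to \cite{CT21,CRLVP}. It is an input in \cite{MP26}, while here it comes out of the proof. Rates for the coupling are in \cite{MS25}.

\textbf{Entropic Maps and Potentials.} Convergence of $\cB_\eps$ without a rate is proved in \cite{CCGT}. In \cite{PNW} the squared bias is bounded by a multiple of $\eps^2\cI$ plus a term that depends on the H\"older smoothness of the Brenier potential. Locally uniform rates appear in \cite{LR}, and the rate $\eps\log(1/\eps)$ for the sum of the potentials in \cite{GMS26}. The coefficient in \eqref{eq:limit} was derived informally in \cite{Mor24}. On the torus, \cite{YKS26} expands the potentials to all orders for smooth marginals that are equal or approach each other as $\eps\downarrow0$. The results of \cite{GN26} concern quadratic regularization.

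\subsection{AI Disclosure}
This paper was written by an AI system (Claude). It has not been checked by a human referee.

\section{A sketch of the main ideas in the proofs}

\textbf{Idea 1: Compare with an explicit density.} Let $\cD(x,y):=\varphi(x)+\varphi^*(y)-\langle x,y\rangle\ge0$, and put
\begin{equation}\label{eq:kernel}
K_\eps(x,y):=(2\pi\eps)^{-d/2}e^{-\cD(x,y)/\eps},\qquad\gamma_\eps(x,y):=\sqrt{\mu(x)}\,K_\eps(x,y)\sqrt{\nu(y)}.
\end{equation}
We also write $K_\eps g(x)=\int K_\eps(x,y)g(y)\,dy$. Formally, the conditional mean of $\gamma_\eps$ is $T+\eps\nabla\log K_\eps\sqrt\nu$, and $K_\eps\sqrt\nu\approx\sqrt\mu$. This explains the factor $\frac12$ in \eqref{eq:limit}.

The operator $K_\eps$ is a heat semigroup conjugated by a solution of the Hamilton--Jacobi equation. An energy identity therefore shows that $\gamma_\eps$ has mass at most $1-\eps\cI/8+o(\eps)$. This forces both $\pi^\eps$ and the noisy McCann coupling to be within $o(\eps)$ of $\gamma_\eps$ in entropy. The explicit form of $\gamma_\eps$ then gives the concentration that \cite{MP26} obtains from log-concavity.

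\textbf{Idea 2: The score is rational in time.} Along a transport ray, $\nabla\log\rho_t$ is a rational function of $t$ of bounded degree. Its time derivative is thus controlled by its $L^2(dt)$ norm. That derivative is the drift needed to compute the conditional mean of the noisy McCann interpolation. In this way $\cI<\infty$ replaces (A2).

\textbf{Idea 3: Smooth at scale $\sqrt\eps$.} For the rates we use the action functional of the Schr\"odinger bridge. We mollify the McCann interpolation when $s<1$, and its score when $s>1$. The lower bounds express the converse: $\cB_\eps$ cannot follow oscillations of $T$ at scales much finer than $\sqrt\eps$.

\section{Preliminaries}
We write $\|\cdot\|_p$ for Lebesgue norms, $\Ent(\rho)=\int\rho\log\rho$, and $r_t(x,y)$ for the heat kernel of variance $t$. A superscript $\delta$ denotes convolution in space with an even, compactly supported mollifier at scale $\delta$. Constants $C,c$ never depend on $\eps$, and $C_d$ depends only on $d$.

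\subsection{Optimal Transport}
Let $A=\nabla^2\varphi$ be the Alexandrov Hessian, and put $T_t=(1-t)\Id+tT$ and $A_t=(1-t)\Id+tA$.

\begin{fact}[\cite{Bre91,McC97}]\label{fact:ot}
We have $\varphi\in L^1(\mu)$ and $\varphi^*\in L^1(\nu)$. Each $\rho_t$ is a density, and for $\mu$-a.e.\ $x$,
\[
\nabla\varphi^*(T(x))=x,\qquad A(x)>0,\qquad\rho_t(T_t(x))\det A_t(x)=\mu(x).
\]
The same holds with the roles of $(\mu,\varphi)$ and $(\nu,\varphi^*)$ exchanged.
\end{fact}

Let $0<t<1$. By maximal monotonicity, every $z\in\R^d$ is uniquely $(1-t)x+ty$ with $y\in\partial\varphi(x)$. Write $x=R_t(z)$ and $y=S_t(z)$. These maps are Lipschitz with constants $1/(1-t)$ and $1/t$, and they are the Brenier maps from $\rho_t$ to $\mu$ and to $\nu$. At $z=T_t(x)$, for $\mu$-a.e.\ $x$, we have $\nabla R_t=A_t^{-1}$ and $\nabla S_t=AA_t^{-1}$. The velocity of $(\rho_t)$ is $v_t=S_t-R_t$, so $S_t=\Id+(1-t)v_t$.

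Put $\psi_0=\varphi-\frac12|\cdot|^2$, $\psi_1=\frac12|\cdot|^2-\varphi^*$, and
\begin{equation}\label{eq:hopf}
\psi_t(z)=\min_x\Big\{\psi_0(x)+\frac{|z-x|^2}{2t}\Big\}=\max_y\Big\{\psi_1(y)-\frac{|z-y|^2}{2(1-t)}\Big\}.
\end{equation}
The extrema are attained at $R_t(z)$ and $S_t(z)$, and they agree because $\cD(R_t(z),S_t(z))=0$. The function $\psi$ is $C^1$ on $(0,1)\times\R^d$, with
\begin{equation}\label{eq:hj}
\nabla\psi_t=v_t,\qquad\partial_t\psi_t+\tfrac12|v_t|^2=0,\qquad\partial_tS_t+\nabla S_t\,v_t=0\ \text{ a.e.}
\end{equation}
If $T$ is bi-Lipschitz, all this extends to $t\in[0,1]$, and $R_t,S_t$ are bi-Lipschitz with the same constant $L$.

\begin{lemma}\label{lem:mono}
Let $I(\mu)<\infty$, and let $G\in L^2(\mu)$ be nondecreasing in the direction of a unit vector $e$. For $r>0$,
\[
\int\big(G(x+re)-G(x)\big)\sqrt{\mu(x)\mu(x+re)}\,dx\le2r\|G\|_{L^2(\mu)}\|\partial_e\sqrt\mu\|_2 .
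\]
Consequently $\int\Tr\nabla^2u\,d\mu\le\|\nabla u\|_{L^2(\mu)}\sqrt{I(\mu)}$ for every convex $u$ that is finite $\mu$-a.e.
\end{lemma}
\begin{proof}
The integral equals $\int G\sqrt\mu\,\big(\sqrt\mu(\cdot-re)-\sqrt\mu(\cdot+re)\big)$, and Cauchy--Schwarz gives the bound. For the second claim take $G=\partial_iu$, divide by $r$, apply Fatou's lemma as $r\downarrow0$, and sum over $i$.
\end{proof}

\subsection{Schr\"odinger Bridges}
For a curve of densities $(\varrho_t)$, write $\|u\|_\varrho^2=\int_0^1\!\int|u_t|^2\,d\varrho_t\,dt$. Call $(\varrho,u)$ \textbf{admissible} if it is a weakly continuous solution of $\partial_t\varrho+\dv(\varrho u)=0$ from $\mu$ to $\nu$ with $\|u\|_\varrho^2+\int_0^1I(\varrho_t)\,dt<\infty$.

\begin{fact}\label{fact:sb}
Let $(\varrho,u)$ be admissible and $b_t=u_t+\frac\eps2\nabla\log\varrho_t$.
\begin{itemize}
\item[(a)] $\Ent(\mu)$ and $\Ent(\nu)$ are finite, and $\Ent(\nu)-\Ent(\mu)=\int_0^1\!\int\langle u_t,\nabla\varrho_t\rangle\,dx\,dt$ \cite[Sections 2.4, 10.1.2, 10.4]{AGS}.
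\item[(b)] The equation $dX_t=b_t(X_t)dt+\sqrt\eps\,dB_t$ has a weak solution with $X_t\sim\varrho_t$ for all $t$ \cite[Theorem 2.5]{Tre16}. The law $q$ of $(X_0,X_1)$ satisfies $H(q|r_\eps)\le\Ent(\mu)+\frac1{2\eps}\|b\|_\varrho^2$ \cite{Fol86,Leh13}.
\item[(c)] $\pi^\eps$ minimizes $H(\cdot|r_\eps)$ over $\Pi(\mu,\nu)$, and $\pi^\eps/r_\eps$ is a function of $x$ times a function of $y$. Join $(X_0,X_1)\sim\pi^\eps$ by a Brownian bridge of variance parameter $\eps$. The resulting process is a solution as in (b), with equality in the entropy bound, for some admissible $(\rho^\eps,v^\eps)$ \cite{Leo14,Fol86,CCGL}.
\end{itemize}
\end{fact}

Since $\cD(x,y)=\frac12|x-y|^2+\psi_0(x)-\psi_1(y)$, every $q\in\Pi(\mu,\nu)$ satisfies
\[
H(q|\gamma_\eps)=H(q|r_\eps)-\frac1{2\eps}\Was^2(\mu,\nu)-\frac12\big(\Ent(\mu)+\Ent(\nu)\big).
\]
Expanding $\|b\|_\varrho^2$, we obtain for the coupling $q$ in (b)
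\begin{equation}\label{eq:action}
H(\pi^\eps|\gamma_\eps)\le H(q|\gamma_\eps)\le\frac1{2\eps}\big(\|u\|_\varrho^2-\Was^2(\mu,\nu)\big)+\frac\eps8\int_0^1I(\varrho_t)\,dt,
\end{equation}
with equalities for $(\rho^\eps,v^\eps)$. If $T$ is bi-Lipschitz, we may test the continuity equation against $\psi$, as in \cite[Section 6]{MP26}. By \eqref{eq:hj}, this gives
\begin{equation}\label{eq:kinetic}
\|u\|_\varrho^2-\Was^2(\mu,\nu)=\|u-v\|_\varrho^2 .
\end{equation}

\section{Expansion of the Entropic Brenier Map}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass},
\[
\|\sqrt{\pi^\eps}-\sqrt{\gamma_\eps}\|_2^2=o(\eps)\qquad\text{and}\qquad\|\cE_\eps\|_{L^1(\mu)}=o(\eps).
\]
If $T$ is Lipschitz with constant $L$, then $\|\cE_\eps\|_{L^2(\mu)}=o(\eps)$, and $\|\cB_\eps-T\|_{L^2(\mu)}^2\le C_dL\,\cI\,\eps^2$ for every $\eps>0$.
\end{theorem}

The theorem follows from two propositions, proved in Sections \ref{sec:kernel} and \ref{sec:noisy}.

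\begin{proposition}\label{prop:kernel}
For any $\mu$ and $\nu$, we have $\|K_\eps\sqrt\nu\|_2\le1$ and
\[
\liminf_{\eps\downarrow0}\frac1\eps\big(1-\|K_\eps\sqrt\nu\|_2^2\big)\ge\frac{\cI}4 .
\]
\end{proposition}

Under Assumption \ref{ass} the pair $(\rho,v)$ is admissible. The process given by Fact \ref{fact:sb}(b) for this pair is the \textbf{noisy McCann interpolation}.

\begin{proposition}\label{prop:noisy}
Under Assumption \ref{ass}, the noisy McCann interpolation satisfies
\[
X_1=T(X_0)+\frac\eps2\nabla\log\mu(X_0)+M^\eps+\eps\,\Xi^\eps,
\]
where $\E[M^\eps|X_0]=0$, $\E|M^\eps|^2=O(\eps)$ and $\E|\Xi^\eps|\to0$. If $T$ is Lipschitz, then $\E|\Xi^\eps|^2\to0$ and $\E|\Xi^\eps|^2+I(\mu)\le C_dL\,\cI$.
\end{proposition}

We also need some elementary comparisons. Set $c_d=2^{2+d/2}$ and
\[
\Delta_\eps(q):=\int\Big(q\log\frac q{\gamma_\eps}-q+\gamma_\eps\Big),\qquad\kappa_\eps:=\|K_\eps\sqrt\nu-\sqrt\mu\|_2^2,\qquad V_q(x):=\E_q\big[|Y-T(x)|^2\,\big|\,x\big],
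\]
where $\E_q[\,\cdot\,|x]$ is the conditional expectation given $X=x$.

\begin{lemma}\label{lem:compare}
Let $q,q'$ be probability densities on $\R^{2d}$ with finite second moments and first marginal $\mu$, and let $\Lambda>0$. Then $\|\sqrt q-\sqrt{\gamma_\eps}\|_2^2\le\Delta_\eps(q)$, and
\begin{gather}
\Delta_\eps(q)+\tfrac12\kappa_\eps=H(q|\gamma_\eps)-\tfrac12\big(1-\|K_\eps\sqrt\nu\|_2^2\big),\label{eq:defect}\\
\int\big(\E_q[\cD|x]-c_d\eps\big)_+d\mu\le2\eps\big(\Delta_\eps(q)+2^{d/2}\kappa_{2\eps}\big),\label{eq:excess}\\
\big\|\E_q[Y|x]-\E_{q'}[Y|x]\big\|_{L^2(\mu)}^2\le4\Lambda\|\sqrt q-\sqrt{q'}\|_2^2+4\int\big[(V_q-\Lambda)_++(V_{q'}-\Lambda)_+\big]d\mu.\label{eq:transfer}
\end{gather}
\end{lemma}
\begin{proof}
The first claim is the inequality $a\log(a/c)-a+c\ge(\sqrt a-\sqrt c)^2$. Identity \eqref{eq:defect} holds because $\int\gamma_\eps=\langle\sqrt\mu,K_\eps\sqrt\nu\rangle=\frac12(1+\|K_\eps\sqrt\nu\|_2^2-\kappa_\eps)$.

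Next apply Young's inequality $ab\le a\log(a/c)-a+ce^b$ with $a=q$, $b=\cD/(2\eps)$ and $c=\gamma_\eps$, and integrate in $y$:
\[
\frac{\mu(x)}{2\eps}\E_q[\cD|x]\le\int\Big(q\log\frac q{\gamma_\eps}-q+\gamma_\eps\Big)dy+2^{d/2}\sqrt{\mu(x)}\,K_{2\eps}\sqrt\nu(x).
\]
Since $\sqrt\mu\,w\le2\mu+(w-\sqrt\mu)^2$ for all $w$, this gives \eqref{eq:excess}.

Finally, let $\eta(x)^2=\int(\sqrt{q(y|x)}-\sqrt{q'(y|x)})^2dy\le2$. By Cauchy--Schwarz,
\[
\Big|\int(y-T(x))\big(q(y|x)-q'(y|x)\big)dy\Big|^2\le2\eta(x)^2\big(V_q(x)+V_{q'}(x)\big).
\]
Use $V\le\Lambda+(V-\Lambda)_+$ and integrate to get \eqref{eq:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\pi=\pi^\eps$. Let $\wt\pi$ be the law of the endpoints of the noisy McCann interpolation, and let $\wt\cB_\eps(x)=\E_{\wt\pi}[Y|x]$. By Proposition \ref{prop:noisy}, all assertions about $\cB_\eps$ hold for $\wt\cB_\eps$. It remains to compare the two maps.

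\textbf{Step 1: Both couplings are close to $\gamma_\eps$.} By \eqref{eq:action}, $H(\pi|\gamma_\eps)\le H(\wt\pi|\gamma_\eps)\le\eps\cI/8$. By \eqref{eq:defect} and Proposition \ref{prop:kernel}, the quantities $\Delta_\eps(\pi)$, $\Delta_\eps(\wt\pi)$ and $\kappa_\eps$ are at most $\eps\cI/4$, and are $o(\eps)$. This proves the first assertion. By Lemma \ref{lem:compare}, for $q\in\{\pi,\wt\pi\}$,
\begin{equation}\label{eq:close}
\|\sqrt\pi-\sqrt{\wt\pi}\|_2^2=o(\eps),\qquad\int\big(\E_q[\cD|x]-c_d\eps\big)_+d\mu=o(\eps^2).
\end{equation}
For every $\eps>0$, these two quantities are at most $C_d\cI\eps$ and $C_d\cI\eps^2$, respectively.

\textbf{Step 2: The Lipschitz case.} Here $\varphi^*$ is $L^{-1}$-strongly convex, so $|y-T(x)|^2\le2L\,\cD(x,y)$. Apply \eqref{eq:transfer} with $\Lambda=2Lc_d\eps$. By Step 1, $\|\cB_\eps-\wt\cB_\eps\|_{L^2(\mu)}^2$ is $o(\eps^2)$ and is at most $C_dL\cI\eps^2$.

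\textbf{Step 3: The general case, where the conditional laws overlap.} By Fact \ref{fact:sb}(c), $\pi(y|x)$ is $e^{(\langle x,y\rangle-u(x))/\eps}$ times a function of $y$, with $u$ convex and finite $\mu$-a.e. Thus $\cB_\eps=\nabla u$, and the conditional covariance of $Y$ is $\eps\nabla^2u$. Since $\|\cB_\eps\|_{L^2(\mu)}^2\le\int|y|^2d\nu$, Lemma \ref{lem:mono} gives
\begin{equation}\label{eq:var}
\E_\pi|Y-\cB_\eps(X)|^2=O(\eps).
\end{equation}
Let $\omega=(1-\wt\pi/\pi)_+$ and $\wt\omega=(1-\pi/\wt\pi)_+$. Both take values in $[0,1]$, and
\[
\E_\pi\omega^2+\E_{\wt\pi}\wt\omega^2\le4\|\sqrt\pi-\sqrt{\wt\pi}\|_2^2=o(\eps).
\]
Put $\tau(x)=\E_\pi[\omega|x]=\E_{\wt\pi}[\wt\omega|x]$. From $\pi-\wt\pi=\omega\pi-\wt\omega\wt\pi$ we get
\[
(1-\tau)(\cB_\eps-\wt\cB_\eps)=\E_\pi\big[(Y-\cB_\eps)\omega\,\big|\,x\big]-\E_{\wt\pi}\big[(Y-\wt\cB_\eps)\wt\omega\,\big|\,x\big].
\]
The first term is $o(\eps)$ in $L^1(\mu)$, by \eqref{eq:var} and Cauchy--Schwarz. So is the second, because $X_1-\wt\cB_\eps(X_0)=M^\eps+\eps(\Xi^\eps-\E[\Xi^\eps|X_0])$. With $\Gamma=\{\tau>1/2\}$, we conclude that
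\[
\int_{\Gamma^c}|\cB_\eps-\wt\cB_\eps|\,d\mu=o(\eps),\qquad\mu(\Gamma)\le4\,\E_\pi\omega^2=o(\eps).
\]

\textbf{Step 4: The exceptional set.} Since $\int_\Gamma|\nabla\log\mu|\,d\mu\to0$, it remains to show that $\int_\Gamma|\cB_\eps-T|\,d\mu=o(\eps)$. Fix a coordinate vector $e$, denote components along $e$ by a subscript, and let
\[
\Omega=\{x:\ \mu(x+\eps e)\ge\mu(x)/4\ \text{ and }\ \mu(x-\eps e)\ge\mu(x)/4\}.
\]
Then $\mu(\Omega^c)\le4\sum_\pm\|\sqrt\mu(\cdot\pm\eps e)-\sqrt\mu\|_2^2\le2\eps^2I(\mu)$. The functions $|\cB_\eps-T|^2$ are uniformly integrable, as $\cB_\eps$ is a conditional expectation of a variable with law $\nu$. Cauchy--Schwarz therefore gives $\int_{\Omega^c}|\cB_\eps-T|\,d\mu=o(\eps)$.

For $\mu$-a.e.\ $x\in\Omega$, the function $\varphi$ is differentiable at $x\pm\eps e$. From $\cD(x\pm\eps e,y)\ge0$ and convexity,
\[
\pm\eps y_e\le\cD(x,y)+\varphi(x\pm\eps e)-\varphi(x)\le\cD(x,y)\pm\eps T_e(x\pm\eps e).
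\]
Averaging over $y$ gives
\[
|(\cB_\eps-T)_e(x)|\le\eps^{-1}\E_\pi[\cD|x]+T_e(x+\eps e)-T_e(x-\eps e).
\]
For $\lambda>0$, let $G_\lambda=T_e-\max(-\lambda,\min(T_e,\lambda))$. This function is nondecreasing in the direction $e$. On $\Omega$ we have $\mu(x)\le2\sqrt{\mu(x)\mu(x\pm\eps e)}$. So \eqref{eq:close} and Lemma \ref{lem:mono} give
\[
\int_{\Gamma\cap\Omega}|(\cB_\eps-T)_e|\,d\mu\le(c_d+2\lambda)\mu(\Gamma)+o(\eps)+4\eps\|G_\lambda\|_{L^2(\mu)}\sqrt{I(\mu)}.
\]
Divide by $\eps$, let $\eps\downarrow0$, and then let $\lambda\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kernel}}\label{sec:kernel}
The computation in Step 1 is the one behind the integrated maximum principle for the heat equation; see \cite[Chapter 12]{Gri09}.

\begin{proof}
For $g\ge0$ and $0<t<1$, define
\[
U_t(z)=\int r_{\eps(1-t)}(z,y)e^{\psi_1(y)/\eps}g(y)\,dy,\qquad w_t=e^{-\psi_t/\eps}U_t .
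\]
Equivalently, $w_t(z)=(2\pi\eps(1-t))^{-d/2}\int e^{-\cD_t(z,y)/\eps}g(y)\,dy$, where
\[
\cD_t(z,y)=\psi_t(z)-\psi_1(y)+\frac{|z-y|^2}{2(1-t)}.
\]

\textbf{Step 1: Energy inequality.} First let $g\le\sqrt\nu$ be bounded, with compact support in the interior of $\{\varphi^*<\infty\}$. Choose $a,M>0$ so that $\psi_1$ is $M$-Lipschitz within distance $a$ of this support. For $y$ in the support, test the maximum in \eqref{eq:hopf} at the point of the segment $[y,z]$ at distance $\min(a,|z-y|)$ from $y$. This gives
\[
\cD_t(z,y)\ge\min(a,|z-y|)\Big(\frac{|z-y|}{2(1-t)}-M\Big).
\]
Hence $w_t\le k_t*g$ for kernels $k_t$ that decay exponentially and satisfy $\|k_t\|_1\to1$ as $t\uparrow1$. In particular, $\limsup_{t\uparrow1}\|w_t\|_2\le1$.

The same decay holds for $e^{-\psi_t/\eps}\nabla U_t$ and $e^{-\psi_t/\eps}\Delta U_t$, locally uniformly in $t$, and $v_t$ grows at most linearly. We may therefore differentiate and integrate by parts. Using $\partial_tU=-\frac\eps2\Delta U$ and \eqref{eq:hj},
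\[
\frac d{dt}\|w_t\|_2^2=\int\Big(\eps|\nabla U_t|^2-2U_t\langle\nabla U_t,v_t\rangle+\frac1\eps U_t^2|v_t|^2\Big)e^{-2\psi_t/\eps}=\eps\|\nabla w_t\|_2^2 .
\]
So $\|w_{t_0}\|_2^2+\eps\int_{t_0}^1\|\nabla w_t\|_2^2\,dt\le1$ for $0<t_0<1$.

The measure $\nu$ is carried by the interior of $\{\varphi^*<\infty\}$. We can thus let $g\uparrow\sqrt\nu$, and the inequality persists by monotone convergence and lower semicontinuity. From now on $g=\sqrt\nu$. Since $\psi_{t_0}\le\psi_0$, Fatou's lemma as $t_0\downarrow0$ yields
\begin{equation}\label{eq:energy}
\|K_\eps\sqrt\nu\|_2^2+\eps\int_0^1\|\nabla w_t\|_2^2\,dt\le1.
\end{equation}

\textbf{Step 2: The limit of $w_t$.} Fix $t\in(0,1)$. For $\nu$-a.e.\ $y$, the function $\varphi^*$ has a second order expansion at $y$, and $y$ is a Lebesgue point of $\sqrt\nu$. Put $z=ty+(1-t)\nabla\varphi^*(y)$ and $P=t\Id+(1-t)\nabla^2\varphi^*(y)$. Then
\[
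\cD_t(z,y+u)=\frac{\langle Pu,u\rangle}{2(1-t)}+o(|u|^2).
\]
Restrict the integral defining $w_t(z)$ to $|u|\le\lambda\sqrt\eps$, let $\eps\downarrow0$, and then let $\lambda\to\infty$. By Fact \ref{fact:ot},
\[
\liminf_{\eps\downarrow0}w_t(z)\ge\sqrt{\nu(y)/\det P}=\sqrt{\rho_t(z)}\qquad\text{for $\rho_t$-a.e.\ }z.
\]
By Fatou's lemma, $\|w_t-\sqrt{\rho_t}\|_2^2\le2-2\langle w_t,\sqrt{\rho_t}\rangle\to0$. Hence $\liminf_{\eps\downarrow0}\|\nabla w_t\|_2^2\ge I(\rho_t)/4$. Now apply Fatou's lemma in \eqref{eq:energy}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:noisy}}\label{sec:noisy}
By Lemma \ref{lem:mono}, $\int\Tr A\,d\mu<\infty$. The next lemma supplies the remaining regularity.

\begin{lemma}\label{lem:rational}
Under Assumption \ref{ass}, there are vector fields $\zeta_t(x)$, smooth in $t\in[0,1]$ for $\mu$-a.e.\ $x$, with $\zeta_0=\nabla\log\mu$, $\zeta_1=0$ and $\int_0^1\|\dot\zeta_t\|_{L^1(\mu)}dt<\infty$. For a.e.\ $t$ they satisfy $\zeta_t=(1-t)(\nabla\log\rho_t)\circ T_t$ and, in distributions,
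\begin{equation}\label{eq:div}
\dv(\rho_t\nabla S_t)=-\rho_t\,\dot\zeta_t\circ R_t .
\end{equation}
If $T$ is Lipschitz, then $\int_0^1\|\dot\zeta_t\|_{L^2(\mu)}dt\le C_d\sqrt{L\,\cI}$.
\end{lemma}
\begin{proof}
\textbf{Step 1: Rationality.} Let $\mathcal T$ be the set of $t\in(0,1)$ with $I(\rho_t)<\infty$, and fix $t_*\in\mathcal T$. The map $F_t=(1-t)R_{t_*}+tS_{t_*}$ is a bi-Lipschitz homeomorphism of $\R^d$, with inverse $(1-t_*)R_t+t_*S_t$. It pushes $\rho_{t_*}$ to $\rho_t$, so
\[
(\rho_t\circ F_t)\,j_t=\rho_{t_*}\quad\text{a.e.},\qquad j_t:=\det\nabla F_t .
\]
For $t\in\mathcal T$, both $\rho_{t_*}$ and $\rho_t\circ F_t$ lie in $W^{1,1}$. Hence $j_t$ is approximately differentiable $\rho_{t_*}$-a.e., and
\[
\nabla F_t^{\top}\,(\nabla\log\rho_t)\circ F_t=\nabla\log\rho_{t_*}-\nabla j_t/j_t .
\]
Now $j_t$ is a polynomial in $t$ of degree at most $d$. Its coefficients are fixed linear combinations of its values at $d+1$ points of $\mathcal T$. So they are approximately differentiable too, and $\nabla j_t$ is a polynomial in $t$ of degree at most $d$.

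At $T_{t_*}(x)$ we have $\nabla F_t=A_tA_{t_*}^{-1}$. Therefore, for each $t\in\mathcal T$ and $\mu$-a.e.\ $x$,
\[
\nabla\log\rho_t(T_t(x))=\sigma_t(x):=\frac{A_t(x)^{-1}p_x(t)}{\det A_t(x)},
\]
where $p_x$ is a vector polynomial of degree at most $d$. As $A(x)>0$, this is smooth on $[0,1]$. Put $\zeta_t=(1-t)\sigma_t$ and $\iota(x)=\int_0^1|\sigma_t(x)|^2dt$. Then $\int\iota\,d\mu=\cI$.

\textbf{Step 2: Bounds.} Fix $x$ and $a\ge\|A(x)\|$, and use the variable $r=t/(1-t)$. Then
\[
\zeta=\frac{p(r)}{\det(\Id+rA)^2},\qquad\deg p\le2d-1,\qquad\int_0^\infty|\zeta|^2dr=\iota(x).
\]
Let $\ell=r+1/a$. On $J=[r,r+\ell]$ the determinant varies by a factor of at most $2^d$, and its logarithmic derivative is at most $d/\ell$. By equivalence of norms on polynomials of bounded degree, $\sup_J(|p|+\ell|p'|)^2\le C_d\ell^{-1}\int_J|p|^2$. Consequently
\[
|\partial_r\zeta|\le C_d\,(r+1/a)^{-3/2}\sqrt{\iota(x)}.
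\]
With $a=\Tr A(x)$ we get $\int_0^1|\dot\zeta_t|dt\le C_d\sqrt{\iota\,\Tr A}$, which lies in $L^1(\mu)$. In the Lipschitz case take $a=L$, take the $L^2(\mu)$ norm, and then integrate in $r$.

\textbf{Step 3: The identities.} For $\xi\in C_c^\infty(\R^d)$ and $t\in\mathcal T$, integration by parts gives
\[
\int\xi(T_t)\zeta_t\,d\mu=-(1-t)\int\nabla\xi(T_t)\,d\mu .
\]
Both sides are absolutely continuous on $[0,1]$, so the identity holds for all $t$. At $t=0$ it says that $\zeta_0=\nabla\log\mu$. Differentiating, for a.e.\ $t$,
\[
\int\xi(T_t)\dot\zeta_t\,d\mu+(1-t)\int\langle\nabla\xi,v_t\rangle\nabla\rho_t=\int\rho_t\nabla\xi-(1-t)\int\rho_t\nabla^2\xi\,v_t .
\]
The field $v_t$ is a Lipschitz gradient, so $\int\langle\nabla\xi,v_t\rangle\nabla\rho_t=-\int\rho_t(\nabla^2\xi\,v_t+\nabla v_t\nabla\xi)$. We are left with $\int\xi(T_t)\dot\zeta_t\,d\mu=\int\rho_t\nabla S_t\nabla\xi$. Using a countable dense family of $\xi$, we obtain \eqref{eq:div}.
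\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noisy}]
We use the following consequence of the density of $C_c(\R^d)$ in $L^p$, $p<\infty$.
\begin{itemize}
\item[($*$)] If all $U_n,U_n'$ have the same law $\lambda$ and $U_n-U_n'\to0$ in probability, then $G(U_n)-G(U_n')\to0$ in $L^p$ for every $G\in L^p(\lambda)$.
\end{itemize}
Let $Z_t=R_t(X_t)$. Then $Z_t\sim\mu$ and $S_t(X_t)=T(Z_t)$ a.s.

\textbf{Step 1: It\^o's formula.} On $[t_0,t_1]\subset(0,1)$, the mollified map $S^\delta$ is $C^1$ in time and smooth in space. Hence
\[
dS_t^\delta(X_t)=\Big(\partial_tS_t^\delta+\nabla S_t^\delta v_t+\frac\eps2\,\frac{\dv(\rho_t\nabla S_t^\delta)}{\rho_t}\Big)(X_t)\,dt+\sqrt\eps\,\nabla S_t^\delta(X_t)\,dB_t .
\]
We let $\delta\downarrow0$, using that $X_t\sim\rho_t$. By \eqref{eq:hj}, the first two terms add up to $\nabla S_t^\delta v_t-(\nabla S_tv_t)^\delta$, which is $O(\delta)$ uniformly. The stochastic integral converges in $L^2$, since $\nabla S_t^\delta\to\nabla S_t$ a.e.\ and boundedly.

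For the third term we use the commutator lemma \cite[Lemma II.1]{DL89}. If $\rho\in W^{1,1}(\R^d)$ and $F\in L^\infty$, then $\dv(\rho F^\delta)-(\dv(\rho F))^\delta$ has $L^1$ norm at most $C\|\nabla\rho\|_1\|F\|_\infty$ and tends to $0$ in $L^1$. Here $\|\nabla\rho_t\|_1\le\sqrt{I(\rho_t)}$ is integrable in $t$. So \eqref{eq:div} and dominated convergence give
\begin{equation}\label{eq:ito}
T(Z_{t_1})-T(Z_{t_0})=-\frac\eps2\int_{t_0}^{t_1}\dot\zeta_t(Z_t)\,dt+\sqrt\eps\int_{t_0}^{t_1}(AA_t^{-1})(Z_t)\,dB_t .
\end{equation}
Since $\int_0^1a^2(1-t+ta)^{-2}dt=a$, the stochastic term over $[0,1]$ has second moment $\eps\int\Tr A\,d\mu$. Call it $M^\eps$.

From $X_t=(1-t)Z_t+tT(Z_t)$ we see that $T(Z_t)\to X_1$ as $t\uparrow1$ and $Z_t\to X_0$ as $t\downarrow0$, in probability. By ($*$), also $T(Z_t)\to T(X_0)$ as $t\downarrow0$. Thus \eqref{eq:ito} extends to the endpoints. As $-\int_0^1\dot\zeta_t\,dt=\nabla\log\mu$, the stated decomposition holds with
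\[
\Xi^\eps=-\frac12\int_0^1\big(\dot\zeta_t(Z_t)-\dot\zeta_t(X_0)\big)\,dt .
\]

\textbf{Step 2: The limit $\eps\downarrow0$.} For fixed $t$, \eqref{eq:ito} shows that $T(Z_t)-T(X_0)\to0$ in $L^1$. Both variables have law $\nu$. Apply ($*$) to $G=\dot\zeta_t\circ\nabla\varphi^*$, with $p=1$ in general and $p=2$ in the Lipschitz case. Minkowski's inequality, Lemma \ref{lem:rational} and dominated convergence in $t$ give $\Xi^\eps\to0$ in $L^p$. Finally, the $L^2$ norms of $\Xi^\eps$ and of $\nabla\log\mu(X_0)$ are at most $\int_0^1\|\dot\zeta_t\|_{L^2(\mu)}dt$.
\end{proof}

\section{Fisher Information Bounds}

\begin{theorem}\label{thm:fisher}
\begin{itemize}
\item[(a)] Let $T$ be bi-Lipschitz, $0<s\le1$ and $\sqrt\mu,\sqrt\nu\in N^s$. Then for all $e\in\R^d$ and $t\in[0,1]$,
\[
\|A(\cdot+e)-A\|_{L^2(\mu)}+\|\sqrt{\rho_t}(\cdot+e)-\sqrt{\rho_t}\|_2\le C|e|^s .
\]
The constant depends only on $d$, $L$ and the two $N^s$ bounds. In particular, $I(\mu),I(\nu)<\infty$ implies $\sup_tI(\rho_t)<\infty$.
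\item[(b)] If $\mu$ and $\nu$ are log-concave, then $\cI\le(1+\sqrt d)^2\sqrt{I(\mu)I(\nu)}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a)]
A function $g\in L^2$ lies in $N^s$ if and only if for each $\delta>0$ some $g_\delta\in H^1$ satisfies $\|g-g_\delta\|_2+\delta\|\nabla g_\delta\|_2\le C\delta^s$; one may take $g_\delta=g^\delta$. Hence $N^s$ is invariant under bi-Lipschitz changes of variables.

Let $m=\sqrt\mu$, $n=\sqrt\nu$ and $\delta=|e|$, and let a prime denote translation by $e$. From $m=(n\circ T)\sqrt{\det A}$,
\[
m'-m=\big((n\circ T)'-n\circ T\big)\sqrt{\det A'}+m\big(\sqrt{\det A'/\det A}-1\big).
\]
Define $\xi(y)=T(T^{-1}(y)+e)-y$ and $J=\det(\Id+\nabla\xi)$. Then $|\xi|\le L\delta$ and $\Id+\nabla\xi=(A'A^{-1})\circ T^{-1}$. As $J$ is bounded above and below, the last display gives $\|n(J-1)\|_2\le C\delta^s$. Hence also $\|n^\delta(J-1)\|_2\le C\delta^s$.

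The matrix $A'A^{-1}$ is conjugate, by $A^{1/2}$, to a symmetric matrix with eigenvalues $\lambda_i\in[L^{-2},L^2]$. Therefore
\begin{equation}\label{eq:elliptic}
c|\nabla\xi|^2\le\sum_i(\lambda_i-1-\log\lambda_i)=\dv\xi-\log J\le C(J-1)^2-(J-1-\dv\xi).
\end{equation}
The cofactor matrix of a Lipschitz map is divergence free. So $J-1-\dv\xi=\dv F$, where
\[
F=\int_0^1\big(\cof(\Id+r\nabla\xi)-\Id\big)^{\top}\xi\,dr,\qquad|F|\le C\delta|\nabla\xi| .
\]
Multiply \eqref{eq:elliptic} by $(n^\delta)^2$ and integrate by parts:
\[
c\|n^\delta\nabla\xi\|_2^2\le C\delta^{2s}+C\delta\|\nabla n^\delta\|_2\|n^\delta\nabla\xi\|_2 .
\]
Thus $\|n^\delta\nabla\xi\|_2\le C\delta^s$. As $\nabla\xi$ is bounded, $\|n\nabla\xi\|_2\le C\delta^s$, which is the bound on $A'-A$. It follows that $\sqrt{\rho_t}\circ T_t=m(\det A_t)^{-1/2}$ is bounded in $N^s$ uniformly in $t$. The same then holds for $\sqrt{\rho_t}$.
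\end{proof}

\begin{proof}[Proof of (b)]
First let $\mu=e^{-f}$ and $\nu=e^{-h}$ be smooth and satisfy (A1). Then $\varphi$ is smooth and $T$ is bi-Lipschitz \cite{Caf90,Caf00}. At a given point, choose coordinates in which $A=\mathrm{diag}(a_i)$, and set $\Theta_k^2=\sum_{i,j}\varphi_{ijk}^2/(a_ia_j)$. We use Kolesnikov's inequality \cite{Kol13} for $\varphi$ and for $\varphi^*$:
\begin{equation}\label{eq:kol}
\int\sum_k\Theta_k^2\,d\mu\le I(\mu),\qquad\int\sum_k\Theta_k^2/a_k^2\,d\mu\le I(\nu).
\end{equation}
We recall its proof. The operator $\mathcal L=\Tr(A^{-1}\nabla^2)-\langle\nabla h(T),\nabla\rangle$ is symmetric in $L^2(\mu)$. Differentiating $\log\det A=h(T)-f$ twice gives $\mathcal L\Delta\varphi\ge\sum_k\Theta_k^2-\Delta f$. Integrate against a cutoff $\chi(x/\lambda)$ and let $\lambda\to\infty$. The left side vanishes in the limit because $\Delta\varphi$ is bounded, and $\int\Delta f\,d\mu=I(\mu)$. The second inequality is the first one for $\varphi^*$, since $\varphi^*_{ijk}\circ T=-\varphi_{ijk}/(a_ia_ja_k)$.

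By Fact \ref{fact:ot}, the $k$th component of $\nabla\log\rho_t(T_t)$ is $-\beta_k/(1-t+ta_k)$, where
\[
\beta_k=f_k+\sum_i\theta_i\frac{\varphi_{iik}}{a_i}=a_kh_k(T)-\sum_i(1-\theta_i)\frac{\varphi_{iik}}{a_i},\qquad\theta_i=\frac{ta_i}{1-t+ta_i}\in[0,1].
\]
The second expression comes from differentiating $\log\det A=h(T)-f$ once. Multiply the two resulting bounds on $|\beta_k|$, and use $\int_0^1(1-t+ta)^{-2}dt=1/a$:
\[
\int_0^1|\nabla\log\rho_t(T_t)|^2dt\le\sum_k\big(|f_k|+\sqrt d\,\Theta_k\big)\big(|h_k(T)|+\sqrt d\,\Theta_k/a_k\big).
\]
Cauchy--Schwarz and \eqref{eq:kol} give the claim.

In general, let $\mu_j$ be proportional to $(\mu*N(0,\Id/j))\,e^{-|x|^2/(2j)}$, and define $\nu_j$ likewise. These are smooth and satisfy (A1). They converge to $\mu,\nu$ in $\Was$, with $\limsup I(\mu_j)\le I(\mu)$ and $\limsup I(\nu_j)\le I(\nu)$. By stability of optimal couplings, their McCann interpolations converge weakly. Conclude by lower semicontinuity of $I$ and Fatou's lemma.
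\end{proof}

\section{Rates of Convergence}
In this section $0<\eps\le1$.

\subsection{Rough Marginals}
Let $g_\eps$ be the density under which $X\sim\mu$ and, given $X=x$, $Y\sim N(T(x),\eps A(x))$.

\begin{theorem}\label{thm:rough}
Let $T$ be bi-Lipschitz, $0<s<1$ and $\sqrt\mu,\sqrt\nu\in N^s$. Then
\[
\|\sqrt{\pi^\eps}-\sqrt{g_\eps}\|_2^2\le C\eps^s,\qquad\|\cB_\eps-T\|_{L^2(\mu)}^2\le C\eps^{1+s}.
\]
\end{theorem}
\begin{proof}
\textbf{Step 1: A competitor.} Theorem \ref{thm:fisher}(a) applies to $(\mu,\nu)$, and then to $(\rho_t,\mu)$ and $(\rho_t,\nu)$. Uniformly in $t$, it gives
\begin{equation}\label{eq:moduli}
\|\sqrt{\rho_t}(\cdot+e)-\sqrt{\rho_t}\|_2+\|\nabla v_t(\cdot+e)-\nabla v_t\|_{L^2(\rho_t)}\le C|e|^s .
\end{equation}
As in \cite{BM20}, we run the heat flow for the time $\tau=\eps t(1-t)$. Let $k$ be the density of $N(0,\tau\Id)$, and put
\[
\varrho_t=\rho_t*k,\qquad u_t=\frac{(\rho_tv_t)*k}{\varrho_t}-\frac{\dot\tau}2\nabla\log\varrho_t .
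\]
This pair solves the continuity equation. If $F$ is odd, symmetrization and Cauchy--Schwarz give
\begin{equation}\label{eq:odd}
\frac1{\varrho_t(z)}\Big|\int F(e)\rho_t(z-e)k(e)\,de\Big|^2\le\int|F(e)|^2\big(\sqrt{\rho_t}(z-e)-\sqrt{\rho_t}(z+e)\big)^2k(e)\,de .
\end{equation}
Take $F(e)=e/\tau$ and integrate in $z$. By \eqref{eq:moduli}, $I(\varrho_t)\le C\tau^{s-1}$.

Next, $(\rho_tv_t)*k-\varrho_tv_t$ equals $\int(v_t(z-e)-v_t(z))\rho_t(z-e)k(e)\,de$ at $z$. Split $v_t(z-e)-v_t(z)$ into its odd and even parts in $e$. The odd part is $O(|e|)$, and we apply \eqref{eq:odd} to it. To the even part we apply Jensen's inequality and the bound
\[
\|v_t(\cdot+2e)-2v_t(\cdot+e)+v_t\|_{L^2(\rho_t)}\le C|e|^{1+s},
\]
which follows from \eqref{eq:moduli}. Together these give $\|u_t-v_t\|_{L^2(\varrho_t)}^2\le C\tau^{1+s}+C\eps^2\tau^{s-1}$.

Since $\int_0^1\tau^{s-1}dt=C\eps^{s-1}$, the pair $(\varrho,u)$ is admissible. By \eqref{eq:action} and \eqref{eq:kinetic}, $H(\pi^\eps|\gamma_\eps)\le C\eps^s$. This holds for all $\eps>0$. By \eqref{eq:defect} and Proposition \ref{prop:kernel},
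\begin{equation}\label{eq:roughdefect}
\Delta_\eps(\pi^\eps)+\kappa_{2\eps}\le C\eps^s .
\end{equation}

\textbf{Step 2: From $\gamma_\eps$ to $g_\eps$.} Write $n=\sqrt\nu$, $y_0=T(x)$, $y=y_0+e$ and $\cD_0=\frac12\langle\nabla^2\varphi^*(y_0)e,e\rangle$. Then
\[
g_\eps(x,y)=(2\pi\eps)^{-d/2}\sqrt{\mu(x)}\,n(y_0)\,e^{-\cD_0/\eps}.
\]
Both $\cD$ and $\cD_0$ are at least $|e|^2/(2L)$, and $\sqrt{\mu(x)}\le Cn(y_0)$. Therefore
\[
\big(\sqrt{\gamma_\eps}-\sqrt{g_\eps}\big)^2\le C\eps^{-d/2}\exp\Big(-\frac{|e|^2}{2L\eps}\Big)\Big[\big(n(y_0+e)-n(y_0)\big)^2+\nu(y_0)\frac{|\cD-\cD_0|^2}{\eps^2}\Big].
\]
Taylor's formula and Theorem \ref{thm:fisher}(a) for $(\nu,\mu)$ give $\int|\cD-\cD_0|^2\nu(y_0)\,dy_0\le C|e|^{4+2s}$. Integrating, $\|\sqrt{\gamma_\eps}-\sqrt{g_\eps}\|_2^2\le C\eps^s$. With \eqref{eq:roughdefect}, this proves the first claim.

For the second claim, apply \eqref{eq:transfer} to $\pi^\eps$ and $g_\eps$ with $\Lambda=2Lc_d\eps$. Here $V_{g_\eps}\le dL\eps\le\Lambda$. Also $V_{\pi^\eps}\le2L\,\E_{\pi^\eps}[\cD|x]$, so $\int(V_{\pi^\eps}-\Lambda)_+d\mu\le C\eps^{1+s}$ by \eqref{eq:excess} and \eqref{eq:roughdefect}.
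\end{proof}

\begin{corollary}\label{cor:boundary}
Let $\mu$ and $\nu$ be positive and Lipschitz on compact convex bodies $\Omega_0$ and $\Omega_1$, and zero elsewhere. Suppose that $L^{-1}\Id\le\nabla^2\varphi\le L\,\Id$ in distributions on the interior of $\Omega_0$. Then, as $\eps\downarrow0$,
\[
\|\cB_\eps-T\|_{L^2(\mu)}\asymp\eps^{3/4},\qquad\|\cB_\eps-T\|_{L^p(\mu)}\ge c\,\eps^{(1+1/p)/2}\quad(1\le p\le\infty).
\]
\end{corollary}
The Hessian bounds are automatic for smooth uniformly convex bodies \cite{Caf96}, which is the setting of \cite{GN26}.

\begin{proof}
By \cite{AM17}, a function $\phi$ with a prescribed gradient on a set has a convex $C^{1,1}$ extension to $\R^d$ if, on that set,
\[
\phi(x')-\phi(x)-\langle\nabla\phi(x),x'-x\rangle\ge c|\nabla\phi(x')-\nabla\phi(x)|^2 .
\]
This holds for $\phi=\varphi-|x|^2/(4L)$ on $\Omega_0$. So $T$ is bi-Lipschitz in our sense. Since $\sqrt\mu,\sqrt\nu\in N^{1/2}$, Theorem \ref{thm:rough} gives the upper bound.

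For the lower bound, let $\ell(y)=\mathrm{dist}(y,\partial\Omega_1)$, which is concave on $\Omega_1$. Let $r=\lambda\sqrt\eps$, and let $G=(r-\ell)_+^2$, which is convex on $\Omega_1$. Consider the event
\[
F=\big\{\ell(T(X))<r,\ \ \langle\nabla\ell(T(X)),T(X)-Y\rangle\ge\sqrt\eps\big\}.
\]
For small $r$ we have $g_\eps(F)\ge cr$, with $c$ independent of $\lambda$. By Theorem \ref{thm:rough}, $\sqrt{\pi^\eps(F)}\ge\sqrt{cr}-C\eps^{1/4}$. So $\pi^\eps(F)\ge cr/4$ once $\lambda$ is a large constant.

The quantity $G(Y)-G(T(X))-\langle\nabla G(T(X)),Y-T(X)\rangle$ is nonnegative $\pi^\eps$-a.s. By concavity of $\ell$, it is at least $\eps$ on $F$. As $Y$ and $T(X)$ have the same law, taking expectations gives
\[
\frac{c\,r\eps}4\le-\int\langle\nabla G(T),\cB_\eps-T\rangle\,d\mu\le2r\int_{\{\ell(T)<r\}}|\cB_\eps-T|\,d\mu .
\]
Since $\mu(\ell(T)<r)\le C\sqrt\eps$, H\"older's inequality completes the proof.
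\end{proof}

\subsection{Smooth Marginals}

\begin{theorem}\label{thm:smooth}
Let $T$ be bi-Lipschitz, and let $\mu=e^{-f}$ and $\nu=e^{-h}$ with $f,h\in\cC^s$, where $s>1$ and $s\ne3$. Assume that $\mu$ has moments of all orders, and put $\alpha=\min(s-1,2)$. Then $\|\cE_\eps\|_{L^2(\mu)}\le C\eps^{1+\alpha/2}$.
\end{theorem}
\begin{proof}
We may assume $s<4$. Let $\delta=\sqrt\eps$, and let $W$ denote a weight $C(1+|x|)^N$ that may change from line to line.

\textbf{Step 1: Regularity.} We claim that $\varphi\in\cC^{s+2}$. We have $\log\det A=F:=h\circ T-f$, where $F$ is bounded and $|\nabla F|\le W$. Rescale the ball of radius $1/W(x)$ around $x$ to unit size. The Hessian bounds are unchanged, and the right side now has bounded Lipschitz norm. Caffarelli's interior estimate \cite{Caf90} then gives $\varphi\in\cC^{2+\beta}$ for every $\beta\in(0,1)$.

Suppose that $\varphi\in\cC^{2+r}$. The equation $\Tr(A^{-1}\nabla^2\partial_k\varphi)=\partial_kF$ is uniformly elliptic, with coefficients in $\cC^r$ and right side in $\cC^{\min(r,s-1)}$. Difference quotients and Schauder estimates \cite[Chapters 6 and 17]{GT}, on balls rescaled in the same way, give $\varphi\in\cC^{3+\min(r,s-1)}$. Take $r=\beta,1+\beta,2+\beta$ in turn, with $\beta$ close to $1$, and stop at the first $r>s-1$. The only integer order that occurs is $1$, when $s=2$ and $r=1+\beta$. There the linear Schauder estimate follows by real interpolation between the orders $1-\beta$ and $1+\beta$. This proves the claim.

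Now $(\nabla\log\rho_t)\circ T_t=-A_t^{-1}(\nabla f+\nabla\log\det A_t)$. So $\nabla\log\rho_t$ and $\dot\zeta_t$ are bounded in $\cC^{s-1}$ uniformly in $t$, and Assumption \ref{ass} holds. If $G$ is either of these fields, the standard mollifier estimates read
\begin{equation}\label{eq:moll}
|G^\delta|\le W,\qquad|G-G^\delta|\le W\delta^\alpha,\qquad|\nabla G^\delta|+|\nabla^2G^\delta|\le W\delta^{\alpha-2}.
\end{equation}

\textbf{Step 2: The drift of the bridge.} Let $(X_t)$ and $(\rho^\eps,v^\eps)$ be as in Fact \ref{fact:sb}(c). By the Brownian bridge description, all moments of $\rho_t^\eps$ are bounded uniformly in $t$ and $\eps$. Put $\eta=\|v^\eps-v\|_{\rho^\eps}$. By \eqref{eq:action} and \eqref{eq:kinetic},
\begin{equation}\label{eq:opt}
\eta^2+\frac{\eps^2}4\int_0^1I(\rho_t^\eps)\,dt\le\frac{\eps^2}4\int_0^1I(\rho_t)\,dt .
\end{equation}
Represent $\rho^\eps$ by integral curves of $v^\eps$ \cite[Theorem 8.2.1]{AGS}. As $v_t$ is uniformly Lipschitz, Gronwall's lemma gives $\Was(\rho_t^\eps,\rho_t)\le C\eta$.

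Let $u_t=(\nabla\log\rho_t)^\delta$ and $Q_t=2\dv u_t+|u_t|^2$. For $\varrho=\rho_t$ and for $\varrho=\rho_t^\eps$, integration by parts gives
\[
I(\varrho)=\|\nabla\log\varrho-u_t\|_{L^2(\varrho)}^2-\int Q_t\,d\varrho .
\]
By \eqref{eq:moll}, $|\nabla Q_t|\le W\delta^{\alpha-2}$. Cauchy--Schwarz and the moment bounds give $|\int Q_t\,d(\rho_t^\eps-\rho_t)|\le C\delta^{\alpha-2}\eta$. So \eqref{eq:opt} implies
\[
\eta^2+\frac{\eps^2}4\|\nabla\log\rho^\eps-u\|_{\rho^\eps}^2\le C\eps^2\big(\delta^{2\alpha}+\delta^{\alpha-2}\eta\big)=C\eps^{2+\alpha}+C\eps^{1+\alpha/2}\eta .
\]
Hence the left side is $O(\eps^{2+\alpha})$. Using \eqref{eq:moll} once more, the drift of $X$ has the form
\begin{equation}\label{eq:drift}
v_t+\frac\eps2\nabla\log\rho_t+\xi_t,\qquad\|\xi\|_{\rho^\eps}\le C\eps^{1+\alpha/2}.
\end{equation}

\textbf{Step 3: The conditional mean.} Let $Z_t=R_t(X_t)$. Let $G$ be $C^2$ with polynomially bounded derivatives, and put $G_t=G\circ R_t$. Then $\partial_tG_t+\nabla G_tv_t=0$, so It\^o's formula gives
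\begin{equation}\label{eq:ito2}
\E[G(Z_t)-G(X_0)|X_0]=\E\Big[\int_0^t\Big(\nabla G_r\,\xi_r+\frac\eps2\,\frac{\dv(\rho_r\nabla G_r)}{\rho_r}\Big)(X_r)\,dr\,\Big|\,X_0\Big].
\end{equation}
Take $G=T$ and $t=1$, so that $G_r=S_r$. By \eqref{eq:div},
\[
\cE_\eps(X_0)=\E\Big[\int_0^1(\nabla S_t\,\xi_t)(X_t)\,dt\,\Big|\,X_0\Big]-\frac\eps2\int_0^1\E\big[\dot\zeta_t(Z_t)-\dot\zeta_t(X_0)\,\big|\,X_0\big]dt .
\]
The first term is $O(\eps^{1+\alpha/2})$ in $L^2$, by \eqref{eq:drift}. It remains to show that the last integrand is $O(\eps^{\alpha/2})$ in $L^2$, uniformly in $t$.

Let $G(x)=\chi(\eps^\theta x)\,\dot\zeta_t^\delta(x)$, where $\chi$ is a smooth cutoff equal to $1$ near the origin. By \eqref{eq:moll}, we can fix $\theta>0$ so small that $\|\nabla G\|_\infty\le C\delta^{\alpha-2}\eps^{-\alpha/2}=C/\eps$. By \eqref{eq:moll} and the moment bounds, replacing $\dot\zeta_t$ by $G$ costs $O(\eps^{\alpha/2})$ in $L^2$. For this $G$, the right side of \eqref{eq:ito2} has $L^2$ norm at most
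\[
C\eps^{-1}\|\xi\|_{\rho^\eps}+C\eps\delta^{\alpha-2}\le C\eps^{\alpha/2}.\qedhere
\]
\end{proof}

\section{Sharpness}

\begin{theorem}\label{thm:sharp}
Let $d=1$ and $\mu=N(0,1)$.
\begin{itemize}
\item[(a)] There is a smooth positive $\nu$ with $I(\nu)+\cI<\infty$ such that, for every $p>1$, $\limsup_{\eps\downarrow0}\eps^{-1}\|\cE_\eps\|_{L^p(\mu)}=\infty$.
\item[(b)] There is $\nu$ with $\sqrt\nu\in C_c^\infty(\R)$ and $\liminf_{\eps\downarrow0}\eps^{-1}\|\cE_\eps\|_{L^1(\mu)}>0$.
\item[(c)] For each $s\in(0,3)$ there is a smooth positive $\nu$, with $T$ bi-Lipschitz and $\log\nu\in\cC^s$, such that neither $\cE_\eps$ nor $\cB_\eps-T$ is $O(\eps^\theta)$ in $L^1(\mu)$ for any $\theta>(1+s)/2$. If $s<1$, then $\sqrt\nu\in N^s$. If $s=2$, then (A1) and (A2) hold.
\item[(d)] If $\nu=N(0,\sigma^2)$, then $\cE_\eps(x)=\big(\eps^2/(8\sigma)+O(\eps^4)\big)x$.
\end{itemize}
\end{theorem}
\begin{proof}
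By Fact \ref{fact:sb}(c), $\eps^m\cB_\eps^{(m)}(x)$ is the cumulant of order $m+1$ of $Y$ given $X=x$. Hence, for $m,n\ge1$,
\begin{equation}\label{eq:cumulant}
\int_{n-1}^{n+1}|\cB_\eps^{(m)}|\,dx\le C_me^{n^2}\eps^{-m}\,\E_{\pi^\eps}\big[|Y-T(X)|^{m+1};\,|X-n|\le1\big].
\end{equation}
Let $k_n=e^{n^3}$. Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. In (a) and (c) we prescribe an increasing map $T$ and set $\nu=T_\#\mu$.

\textbf{Proof of (a).} Let $T(0)=0$ and
\[
T'(x)=1+\sum_{n\ge1}\frac{\chi(x-n)}{\ell_n(x)},\qquad\ell_n(x)=\sqrt{(x-n)^2+k_n^{-2}} .
\]
Then $T$ grows polynomially, so $\nu$ has all moments. For $|x-n|<\frac12$ we have $T'\asymp1/\ell_n$ and $|T''|\le C/\ell_n^2$. By Fact \ref{fact:ot},
\[
|(\log\rho_t)'(T_t(x))|\le\frac{|x|+|T''|/T'}{1-t+tT'} .
\]
At $t=1$ this is at most $|x|+C$, so $I(\nu)<\infty$. Integrating its square in $t$ and $x$ gives
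\[
\cI\le2\int\big(x^2+T''^2/T'^3\big)d\mu\le2+C\sum_ne^{-(n-1)^2/2}\log k_n<\infty .
\]
Given $p>1$, fix $0<\eta<1-1/p$ and an integer $m>1/\eta$, and let $\eps_n=k_n^{\eta-1}$. Choose $\phi\in C_c^\infty((-1,1))$ with $\int\phi^{(m)}\operatorname{arcsinh}\ne0$, and put $\phi_n(x)=\phi^{(m)}(k_n(x-n))$. This function annihilates affine functions.

For large $n$, $T$ is an affine function plus $\operatorname{arcsinh}(k_n(x-n))$ on the support of $\phi_n$. So $|\int T\phi_n|=c/k_n$. Integrating by parts $m$ times and using \eqref{eq:cumulant},
\[
\Big|\int\cB_{\eps_n}\phi_n\Big|\le Ce^{n^2}(k_n\eps_n)^{-m}=o(1/k_n).
\]
By H\"older's inequality, $\|\cE_{\eps_n}\|_{L^p(\mu)}\ge ce^{-n^2}k_n^{-1/p}$. Divided by $\eps_n$, this tends to infinity.

\textbf{Proof of (b).} Let the support of $\nu$ consist of two disjoint closed intervals in $[-1,1]$. Then $T$ has a jump of some size $j>0$ at a point $x_0$. On the other hand, $\cB_\eps'=\eps^{-1}\mathrm{Var}(Y|X)\le1/\eps$. For small $\eps$ and $0<u<j\eps/8$, it follows that $|\cE_\eps(x_0+u)|+|\cE_\eps(x_0-u)|\ge j/2$. Integrate in $u$.

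\textbf{Proof of (c).} Let
\[
T(x)=x+\sum_{n\ge n_0}a_n\chi(x-n)\sin(k_nx),\qquad a_n=n^{-1}k_n^{-1-s},
\]
with $n_0$ so large that $\frac12\le T'\le2$. Then $T'$ has bounded H\"older--Zygmund norm of order $s$ on $\R$. The regularity of $\nu$ follows from $\nu\circ T=\mu/T'$. For $s=2$, the functions $T'-1$, $(1+|x|)T''$ and $T'''$ are uniformly small when $n_0$ is large. So $-(\log\nu)''$ is uniformly close to $1$, and (A1) and (A2) hold.

We first bound the tails of $Y-T(X)$ by exchanging pairs of points, as in \cite{BGN22}. Fix $x_0$ and $r>0$, and let $y_0=T(x_0)$ and $P=\pi^\eps(X<x_0-r,\,Y>y_0+r)$. By the marginal constraints,
\[
P\le\pi^\eps(X<x_0,\,Y>y_0)=\pi^\eps(X>x_0,\,Y<y_0).
\]
The product form of $\pi^\eps$ gives
\[
\pi^\eps(x,y)\pi^\eps(x',y')=e^{-(x'-x)(y-y')/\eps}\,\pi^\eps(x,y')\pi^\eps(x',y).
\]
Integrate over $x<x_0-r$, $y>y_0+r$, $x'>x_0$ and $y'<y_0$. This yields $P^2\le e^{-r^2/\eps}$. The same bound holds for the opposite corner. Since $T'\le2$, a union bound over $x_0\in r\mathbb Z$ gives
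\[
\pi^\eps\big(|Y-T(X)|>5r,\ |X-n|\le1\big)\le C(1+1/r)\,e^{-r^2/(2\eps)}.
\]
So the right side of \eqref{eq:cumulant} is at most $C_me^{n^2}\eps^{-m/2}$ for $\eps\le1$.

Fix $\eta>0$ with $(2-\eta)\theta>1+s$, and a multiple $m$ of $4$ with $m\eta/2>1+s$. Let $\eps_n=k_n^{\eta-2}$ and
\[
\phi_n=k_n^{-m}\frac{d^m}{dx^m}\big[\chi(x-n)\sin(k_nx)\big]=\chi(x-n)\sin(k_nx)+O(1/k_n).
\]
Then $\phi_n$ annihilates affine functions, and $\int T\phi_n\ge ca_n$ for large $n$. Meanwhile $|\int\cB_{\eps_n}\phi_n|\le Ce^{n^2}k_n^{-m\eta/2}=o(a_n)$. Hence the $L^1(\mu)$ norms of $\cE_{\eps_n}$ and of $\cB_{\eps_n}-T$ are at least $ce^{-n^2}a_n=k_n^{-1-s-o(1)}$. This is not $O(\eps_n^\theta)$.

\textbf{Proof of (d).} Here $\pi^\eps$ is Gaussian, and the off-diagonal entry of its precision matrix is $-1/\eps$. So $c=\mathrm{Cov}(X,Y)$ solves $c^2+\eps c=\sigma^2$. Hence $\cB_\eps(x)=\big(\sqrt{\sigma^2+\eps^2/4}-\eps/2\big)x$, while $T(x)=\sigma x$.
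\end{proof}

\end{document}
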